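\documentclass[11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\X}{\mathord{\bigcirc}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Nx}{\mathsf{N}}
\newcommand{\env}{\maths f{env}}
\renewcommand{\env}{\mathsf{env}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Timed Games with MITL Objectives:\\ Robustness and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study real-time games between a controller and an environment in which the
objective is a formula of Metric Interval Temporal Logic (MITL). Whether the
controller can win is undecidable. The known remedies for the full logic fix
the controller's clocks and constants in advance, or assume a bound on the
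number of events per time unit. We do neither, and require only that the
controller be \emph{bounded-robust}: her actions are subject to a given jitter
and a given response time.

First, we show that the problem stays undecidable if either quantity is zero.
Second, and this is our main result, we show that it is decidable, in
elementary time, whenever both are positive. The environment may act with
infinite precision and arbitrarily often, and a winning controller may have to
store unboundedly many timestamps. We prove that an environment that defeats
every robust controller can nevertheless do so with a computably bounded number
of events per time unit. This yields a reduction to a finite turn-based game.
\end{abstract}

\section{Introduction}

MITL~\cite{AFH96} extends linear temporal logic (LTL) with timing constraints
given by nonsingular intervals. Its satisfiability and model-checking problems
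are decidable. Its \emph{realizability} problem, which asks whether some
controller satisfies a formula against all environments, is
not~\cite{DGRR09}. Brihaye et al.~\cite{BEG+16} searched for restrictions that
restore decidability. They showed that the problem remains undecidable for
small fragments of the logic and for several classes of controllers, and their
one positive case fixes both the clocks and the constants of the controller.
It has remained open, as far as we know, whether some restriction on the
controller alone gives decidability for full MITL without bounding her memory.

The undecidability proofs need players who act at exact instants, which no
physical controller can do. Chatterjee, Henzinger, and Prabhu~\cite{CHP08}
model this limitation by \emph{bounded-robust} strategies. The controller
announces an action at least $\rho$ time units after the previous event, and
the opponent decides when it happens within a window of length $\eps$. Their
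key idea is to treat this as a two-stage move, with the jitter in the hands of
the opponent, and to solve the result as a finite turn-based game on pairs of
clock regions. They do so for parity objectives on a given timed automaton. We
use the same idea to answer the question above.

Their reduction does not apply directly, because an MITL objective need not be
recognizable by a deterministic timed automaton. Robustness does not remove
this obstacle.

\begin{example}\label{ex}
Let $\eps=\rho=1$. The environment has actions $a$ and $b$, and the controller
has actions \emph{yes} and \emph{no}. The objective says: if $b$ occurs exactly
once, then the next event follows within $2$ time units, and it is not the
wrong answer to the question ``did an $a$ occur exactly one time unit before
$b$?''. This is expressible in MITL, since
$\Diamond_{(0,1]}b\wedge\neg\Diamond_{(0,1)}b$ says that the next $b$ is at
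distance exactly~$1$.

The controller wins by waiting for $b$ and then announcing the right answer
for the earliest permitted time. Any other reaction to $b$ loses. So if the
environment starts with a burst of $a$'s in the interval $(0,1)$, she has to
remember all their timestamps. A deterministic timed automaton with $k$ clocks
cannot do so. Among $k+1$ generic timestamps one is held by no clock, and it can
be moved slightly without changing the state reached.
\qed
\end{example}

\noindent\textbf{Contributions}.
We determine exactly for which jitter $\eps$ and response time $\rho$ the
realizability problem is decidable. We first show that it is undecidable for
every fixed pair with $\eps=0$ or $\rho=0$ (Theorem~\ref{thm:undec}).

Second, we show that it is decidable when $\eps>0$ and $\rho>0$
(Theorem~\ref{thm:main}), for full MITL over infinite words and with an
arbitrary deterministic timed automaton as plant. The main step is
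Theorem~\ref{thm:sparse}: a winning environment never needs more than a
computable number of events per time unit. The reason is that a jitter window,
like an interval of the logic, is not punctual. In each short period, the
environment therefore needs only his earliest and latest answers to the
controller. A burst of events then has to be prepared for boundedly many
futures, and it can be shortened for all of them at once.

Our algorithm decides whether a winning strategy exists. If none does, it
returns a finite-memory strategy for the environment. If one does, it returns a
finite-memory controller for any given bound on the density of events. In that
case a single strategy that wins at all densities exists by determinacy, but we
do not construct it. By Example~\ref{ex} it need not be a timed automaton. We do
not claim that our five-fold exponential running time is optimal.

\smallskip\noindent\textbf{Related work}.
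The closest results are the undecidability theorems
of~\cite{DGRR09,BEG+16} and the robust model of~\cite{CHP08}. Synthesis with
fixed clocks and constants is treated in~\cite{DM02,BBC06,BEG+16}. These
algorithms find no controller in Example~\ref{ex}, whatever resources they are
given. Synthesis is decidable when timing constraints refer only to the
past~\cite{DGRR09}. Under an \emph{assumed} bound on the variability of the
input, metric formulas can be translated to deterministic timed
automata~\cite{MNP07,NP10}. We prove that such a bound costs no generality.
Undecidability for objectives given by one-clock automata is shown
in~\cite{LLPP26}. Games with adversarial jitter have been studied further for
B\"uchi and reachability objectives~\cite{SBMR13,CJMM20}. Robustness does not
always bring decidability~\cite{HR00}.

Several ingredients are borrowed. Keeping the first and last witness of a
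nonsingular interval goes back to~\cite{AFH96}, and cutting a word between
positions of equal type to~\cite{SC85}. Giving each recent event its own clock
is as in~\cite{MNP07,BBBB09}. Our lower bound uses the copying technique
of~\cite{AD94} and the one-move challenges of~\cite{DGRR09,BEG+16}, with the
roles of the players exchanged.

\section{Timed Games}

This section fixes the words, objectives, and games that we use. Player~1 (she)
is the controller, and player~2 (he) is the environment.

\para{Timed words.}
The finite alphabet $\Sigma$ is split into nonempty sets $\Sigma_1$ and
$\Sigma_2$, one for each player. A \emph{timed word} is a finite or infinite
sequence of \emph{events} $(a_1,t_1)(a_2,t_2)\cdots$ with $a_i\in\Sigma$ and
real timestamps $0<t_1<t_2<\cdots$. An infinite word is \emph{divergent} if
$t_i\to\infty$, and \emph{zeno} otherwise.

\para{Plants.}
A \emph{plant} is a deterministic and complete timed automaton~\cite{AD94} over
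$\Sigma$, with edge set $E$. Its guards are Boolean combinations of comparisons
between a clock and a rational constant. A timed word thus determines the edge
$e_i$ taken at each position $i$. A disabled action is modeled by an edge to a
sink, and the objective can make its owner lose. The \emph{trivial plant} has
one location, no clocks, and one edge per letter.

\para{Objectives.}
MITL formulas are given by
\[
\theta::= e\mid\neg\theta\mid\theta\wedge\theta\mid\theta\U_I\theta ,
\]
where $e\in E$ and $I\subseteq[0,\infty)$ is an interval with more than one
point and with rational or infinite endpoints. The atom $e$ holds at position
$i$ if $e_i=e$. Letters and locations are disjunctions of atoms. The formula
$\alpha\U_I\beta$ holds at $i$ if there is $j>i$ such that $t_j-t_i\in I$,
$\beta$ holds at $j$, and $\alpha$ holds at all positions strictly between $i$
and $j$. A word \emph{satisfies} $\varphi$ if $\varphi$ holds at position~$1$.
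An omitted interval is $(0,\infty)$. We abbreviate
\begin{gather*}
\Diamond_I\theta=\mathit{true}\U_I\theta,\qquad
\X_I\theta=\mathit{false}\U_I\theta,\qquad
\Diamond^*\theta=\theta\vee\Diamond\theta,\qquad
\Box^*\theta=\neg\Diamond^*\neg\theta,\\
\At_c\,\theta=\Diamond_{(0,c]}\theta\wedge\neg\Diamond_{(0,c)}\theta .
\end{gather*}
The last formula says that the next position satisfying $\theta$ is at distance
exactly $c$.

\para{Moves and replies.}
The game has two rational parameters, the \emph{jitter} $\eps\ge0$ and the
\emph{response time} $\rho\ge0$. Each round adds one event to a word that is
initially empty. Let $t$ be the last timestamp so far, or $0$ in the first
round. Player~1 chooses a \emph{move}. This is either $\bot$, meaning that she
waits, or a pair $(a,\tau)$ with $a\in\Sigma_1$, $\tau\ge t+\rho$, and
$\tau+\eps>t$. Player~2 then chooses a \emph{reply}, an event $(b,t')$ with
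$t'>t$, as follows.
\begin{itemize}
\item A reply to $\bot$ is any such event with $b\in\Sigma_2$.
\item A reply to $(a,\tau)$ has either $b=a$ and $t'\in[\tau,\tau+\eps]$, or
$b\in\Sigma_2$ and $t'\le\tau+\eps$.
\end{itemize}
This is the two-stage move of~\cite[Sect.~4.2]{CHP08}, with strictly increasing
timestamps and without pure time moves of player~2. As there, the response time
runs from the last event of either player, and an event of player~2 cancels a
pending announcement. Strategies are arbitrary functions of the play so far.

\para{Winning.}
Following~\cite{AFHMS03}, player~1 wins a play if its word is divergent and
satisfies $\varphi$, or is zeno and has only finitely many letters from
$\Sigma_1$. If $\rho>0$, she therefore wins all zeno plays. The
\emph{realizability problem} asks, given a plant, $\varphi$, $\eps$, and
$\rho$, whether she has a winning strategy.

\begin{theorem}[\cite{Mar75}]\label{thm:det}
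Let two players alternately choose elements of an arbitrary set, with perfect
information. If the winning condition is Borel in the product of the discrete
topologies, then one of them has a winning strategy.
\end{theorem}

Our winning condition is built by countable unions, countable intersections,
and complements from conditions on finitely many rounds. So our games are
determined.

\para{Clock regions.}
Suppose that all constants are integers at most $M$. We use these standard
properties of region equivalence~\cite{AD94}. There are $(kM)^{O(k)}$ regions
for $k\ge2$ clocks. Equivalent valuations satisfy the same guards. They remain
equivalent after the same reset, and after the same integer delay. As time
passes, they visit the same finite chain of regions in the same order.

\section{Exact Winning of MITL Games}

We first treat controllers that are exact in one respect: they have no jitter,
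or they react instantly. Either ability lets the controller point at a single
event of an arbitrarily dense burst.

\begin{theorem}\label{thm:undec}
Fix rationals $\eps,\rho\ge0$ with $\eps=0$ or $\rho=0$. The realizability
problem is undecidable, even for the trivial plant.
\end{theorem}

\begin{proof}
Given a deterministic Turing machine, we construct $\psi$ such that player~1
wins for $\varphi=\neg\psi$ iff the machine does not halt on the blank tape.

\emph{Computations.}
The usual tableau encoding gives an alphabet $\Sigma_2$ with distinct symbols
$\#,s,\sqcup,h$, and a function $f:\Sigma_2^3\to\Sigma_2$ with $f(x,y,z)=\#$ iff
$y=\#$, that have the following property. For $L\ge3$, let $x^L$ be the sequence
that begins with $\#\,s\,\sqcup^{L-2}\,\#$ and continues by
$x_i=f(x_{i-L-1},x_{i-L},x_{i-L+1})$ for $i\ge L+2$. Then the machine halts iff
$h$ occurs in some $x^L$. (The rows are configurations on $L-1$ cells, and a
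head that leaves its row disappears.)

Let $\Sigma_1=\{\ok,\mk\}$. Fix an integer $D>1+\rho$ and put $P=2D$. Let $\env$
be the disjunction of $\Sigma_2$, and let
$\Nx\theta=\neg\env\U(\env\wedge\theta)$. Define
\[
\mathsf{Form}=\#\wedge\Nx\bigl(s\wedge\Nx({\sqcup}\wedge
((\neg\env\vee{\sqcup})\U\#))\bigr)\wedge\Diamond h\wedge
\Box^*\bigl(\#\to(\At_P\#\wedge\neg\Diamond_{(1,P)}\env)\bigr).
\]
Write $(x_1,u_1),(x_2,u_2),\dots$ for the events with letters in $\Sigma_2$.
The $i$-th of them is \emph{faulty} if $u_i>u_1+P$ and there is no $j$ with
\[
u_j=u_{i-1}-P,\qquad u_{j+1}=u_i-P,\qquad x_i=f(x_j,x_{j+1},x_{j+2}).
\]
Whether an event is faulty is known when it occurs. Suppose that
$\mathsf{Form}$ holds and no event is faulty, and let $x_{L+1}$ be the second
$\#$. Then $u_{L+1}=u_1+P$, and by induction $j=i-L-1$ for all $i\ge L+2$. So the
letters spell $x^L$, and the machine halts.

\emph{The objective.}
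Put $\sel=\env\wedge\At_D\,\mk$ if $\eps=0$, and $\sel=\env\wedge\X\mk$ if
$\eps>0$. Define
\begin{align*}
\mathsf{Twice}&=\Diamond^*(\mk\wedge\Diamond\mk),\\
\mathsf{Test}&=\neg\Diamond_{(P,\infty)}\sel\ \vee\
\Diamond^*\Bigl(\At_P(\env\wedge\Nx\sel)\wedge
\bigvee_{x,y,z\in\Sigma_2}\bigl(x\wedge
\Nx(y\wedge\Nx z\wedge\At_P(\sel\wedge f(x,y,z)))\bigr)\Bigr),\\
\mathsf{Late}&=\neg\mk\U_{(P,\infty)}(\env\wedge\X_{(\eps,\infty)}\mathit{true}),\\
\mathsf{Rude}&=\neg\mk\U_{(P,\infty)}(\env\wedge\X\env).
\end{align*}
If $\mathsf{Twice}$ fails, then $\sel$ holds at no more than one position. If
moreover the first letter is in $\Sigma_2$, then $\mathsf{Test}$ fails exactly
when $\sel$ holds at a faulty event. We take
\[
\psi=\begin{cases}
\mathsf{Twice}\vee(\mathsf{Form}\wedge\mathsf{Test})&\text{if }\eps=0,\\
\mathsf{Twice}\vee\mathsf{Late}\vee
(\mathsf{Form}\wedge\neg\mathsf{Rude}\wedge\mathsf{Test})&\text{if }\eps>0 .
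\end{cases}
\]
When $\eps>0$, and hence $\rho=0$, we call a round a \emph{handshake} if it
directly follows a $\Sigma_2$-event later than $u_1+P$ and $\mk$ has not yet
occurred.

\emph{If the machine halts, player~2 wins.}
He picks $L$ such that $x^L$ contains $h$. He answers the first move with $\#$,
at any permitted time $u_1$. For $0\le r<L$, he schedules letter number
$qL+r+1$ of $x^L$ for time $u_1+qP+r/L$. Outside handshakes, he plays the next
scheduled event if it is a reply, and otherwise lets her action happen at
$\tau+\eps$. In a handshake at time $t$, if she announces $\tau=t$, he lets her
action happen before his next scheduled event. If she makes any other move in a
handshake, he chooses a reply later than $t+\eps$. Then $\mathsf{Late}$ holds,
and he makes time diverge by taking delays of at least $\eps$ from then on.

If this last case never arises, there are two possibilities. She may insert
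infinitely many actions before some scheduled event, and then she loses a zeno
play. Otherwise the whole schedule is played. Then $\mathsf{Form}$ holds, no
event is faulty, and $\mathsf{Rude}$ fails if $\eps>0$. So $\psi$ holds.

\emph{If the machine does not halt, player~1 wins.}
Every word that satisfies $\mathsf{Form}$ now has a faulty event.

Let $\eps=0$. She waits for the first faulty event, say at time $u$. She then
announces $(\mk,u+D)$ for as long as this is a move and $\mk$ has not occurred.
In all other rounds she waits. She acts at most once, so she wins all zeno
plays and $\mathsf{Twice}$ fails. In a divergent play that satisfies
$\mathsf{Form}$, the time $u$ is at most $1$ after the latest $\#$, so there is
no $\Sigma_2$-event in $(u+1,u+D]$. As $D>1+\rho$, her announcement remains a
move until $\mk$ occurs at time $u+D$. Hence $\mathsf{Test}$ fails.

Let $\eps>0$. In a handshake at time $t$ she announces $(\ok,t)$ if no event so
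far is faulty, and $(\mk,t)$ otherwise. In all other rounds she waits. Suppose
that she acts infinitely often. Then no event is faulty, so every
$\Sigma_2$-event later than $u_1+P$ has another one exactly $P$ earlier. Only
finitely many events occur up to time $u_1+P$, so the play is divergent. Thus
she wins all zeno plays. In a divergent play, $\mathsf{Twice}$ and
$\mathsf{Late}$ fail. If $\mathsf{Form}\wedge\neg\mathsf{Rude}$ holds, then
$\mk$ directly follows the first faulty event, and $\mathsf{Test}$ fails.
\qed
\end{proof}

\section{Robust Winning of MITL Games}

From now on $\eps>0$ and $\rho>0$. Subsection~\ref{sub:thin} shows how to delete
events from one word without changing the truth of $\varphi$.
Subsection~\ref{sub:sparse} does the same for a whole strategy of player~2.
Subsection~\ref{sub:finite} reduces what remains to a finite game.

We multiply all constants by a common denominator, so that they become
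integers. Then $\eps,\rho\ge1$, and every interval in $\varphi$ has length at
least $1$. Let $M$ be the largest finite constant, counting $\eps$ and $\rho$.
Let $n$ be the number of subformulas of $\varphi$, let $d$ be the nesting depth
of $\U$, and put $H=dM$. \emph{Cell $k$} is the time interval $[k,k+1)$. We
apply the following observation both to intervals of the logic and to jitter
windows.
\begin{quote}
$(*)$\quad If $t'\le t\le t''$ lie in one cell, then every interval of length at
least $1$ that contains $t$ also contains $t'$ or $t''$.
\end{quote}
Indeed, an interval that contains $t$ but neither $t'$ nor $t''$ lies inside
$(t',t'')$.

\subsection{Thinning a Timed Word}\label{sub:thin}

Let $w$ be a divergent word. The \emph{color} of a position $i$ consists of the
edge $e_i$, the truth values at $i$ of all subformulas of $\varphi$, and two
further bits for each subformula $\theta=\alpha\U_I\beta$:
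\begin{itemize}
\item $\mathit{past}_\theta(i)$ says that $\alpha$ holds at all earlier
positions of the same cell;
\item $\mathit{soon}_\theta(i)$ says that $\beta$ holds at some $j>i$ in the
same cell, with $\alpha$ at all positions strictly between $i$ and $j$.
\end{itemize}
There are at most $\kappa=|E|\cdot8^n$ colors. A set $K$ of positions is
\emph{adequate} for $w$ if the following hold.
\begin{description}
\item[(A1)] In each cell, $K$ contains the first and the last position of each
color.
\item[(A2)] If $i<j$ are consecutive elements of $K$ in the same cell, then $i$
and $j-1$ have the same color.
\end{description}
We write $w|K$ for the word formed by the events at positions in $K$, with their
timestamps unchanged. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:thin}
If $K$ is adequate for $w$, then $w|K$ is divergent, and it satisfies $\varphi$
iff $w$ does.
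\end{lemma}

Colors depend on the entire future of a word. The distant future, however, has
only a bounded influence on a cell, no matter how many events the cell holds.

\begin{lemma}\label{lem:horizon}
Consider any set of divergent words that have the same events before time
$k+H+1$. These words induce at most $2^n$ different colorings of the positions
in cell~$k$.
\end{lemma}

\subsection{Winning with Boundedly Many Events}\label{sub:sparse}

A \emph{spoiling tree} is a prefix-closed set $T$ of finite timed words that
contains the empty word and satisfies the two conditions below. The
\emph{children} of $v$ are its extensions in $T$ by one event. A \emph{branch}
is an infinite word whose finite prefixes all belong to $T$.
\begin{description}
\item[(T1)] Each child of $v\in T$ adds a reply to some move at $v$, and each
move at $v$ has a reply that gives a child.
\item[(T2)] Every branch is divergent and violates $\varphi$.
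\end{description}
A winning strategy of player~2 yields a spoiling tree, built level by level. We
attach to each node one finite play that is consistent with the strategy and
spells that node. The children are given by the strategy's answers to all moves
after this play, and for each child we extend the play by one move that provokes
it. Every branch is then an outcome of the strategy.

The letter, time, and cell of a nonempty node are those of its last event.
Suppose that a nonempty node has a child in its own cell. As $\rho\ge1$, this
child has a letter in $\Sigma_2$ and is a reply to every move. We may therefore
delete all other children of the node. We assume that this has been done
everywhere, so that $T$ does not branch inside a cell.

Call a nonempty node \emph{final} if it has no child in its own cell. No branch
is zeno, so each nonempty node $y$ has a unique final extension $y^*$ in the
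same cell, possibly $y$ itself. The \emph{block} of a final node $v$ is the
sequence of its events in its last cell. For a node $x$ that equals or extends
$v$, let $\Gamma(v,x)$ be the set of colorings of the block of $v$ that are
induced by branches through $x$. Since the block is finite, there are only
finitely many such sets for each $v$. The next lemma is where we use the jitter.

\begin{lemma}\label{lem:prune}
If player~2 has a winning strategy, then there is a spoiling tree of the above
form in which every final node $v$ satisfies $|\Gamma(v,v)|\le B$, where
$B=2^n(2|\Sigma|H+1)^H$.
\end{lemma}

\begin{proof}
To \emph{prune at} a final node $x$ is to delete some of its children, with
their subtrees, in such a way that (T1) still holds at $x$. Pruning preserves
(T2) and the blocks of the remaining nodes, and it can only shrink the sets
$\Gamma$.

Fix a final node $v$ in cell $k$, and put $B_h=2^n(2|\Sigma|H+1)^h$. We prove
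the following claim by induction on $h=0,\dots,H$.
\begin{quote}
Let $x$ be a final node that equals or extends $v$, in a cell numbered at least
$k+H-h$. By pruning at $x$ and below, we can achieve $|\Gamma(v,x)|\le B_h$.
\end{quote}
For $h=0$, all events after $x$ occur at time $k+H+1$ or later, and
Lemma~\ref{lem:horizon} gives the bound.

Let $h\ge1$. We may assume that $x$ is in cell $k+H-h$. For each child $y$ of
$x$, the node $y^*$ is in a later cell, and we apply the induction hypothesis to
it. These prunings take place in disjoint subtrees. Write
$\Gamma_y=\Gamma(v,y^*)$ for the resulting sets, so that $|\Gamma_y|\le B_{h-1}$.

We keep all children with time at least $k+H+1$. By Lemma~\ref{lem:horizon} they
contribute at most $2^n$ colorings in total. We group the other children by
letter and cell, which gives at most $|\Sigma|H$ groups. Let $Y$ be a nonempty
group. It may be infinite, but $\Gamma_y$ takes only finitely many values on it.

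There is a value $\Gamma^-$ such that for every $y\in Y$, some $y'\in Y$ with
$\Gamma_{y'}=\Gamma^-$ is no later than $y$. Otherwise, for each value we could
pick a member of $Y$ that is strictly earlier than all members with that value,
and the earliest of these finitely many picks would be strictly earlier than
itself. Symmetrically, there is a value $\Gamma^+$ such that for every $y\in Y$,
some $y''\in Y$ with $\Gamma_{y''}=\Gamma^+$ is no earlier than $y$. In $Y$ we
keep only the children with value $\Gamma^-$ or $\Gamma^+$.

We check (T1) at $x$. Let $t$ be the time of $x$, and let $y\in Y$ give a reply
to some move. The times at which the letter of $y$ is a reply to this move form
an interval $[\tau,\tau+\eps]$, $(t,\tau+\eps]$, or $(t,\infty)$. Its length is at
least $1$. By $(*)$, one of the surviving children $y'$ and $y''$ also gives a
reply to the move. Finally,
\[
|\Gamma(v,x)|\le 2^n+2|\Sigma|H\cdot B_{h-1}\le B_h ,
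\]
which proves the claim.

We now proceed in stages $k=0,1,2,\dots$. In stage $k$ we apply the claim, with
$h=H$ and $x=v$, to every final node $v$ in cell $k$. These nodes have disjoint
subtrees. Stage $k$ prunes only at nodes in cells $k$ and later. So a node in
cell $j$ that survives stage $j$ is never deleted afterwards and loses no more
children. The root is never pruned. Hence the intersection of all the trees
satisfies (T1). It inherits (T2) and all the bounds on $\Gamma$.
\qed
\end{proof}

\begin{theorem}\label{thm:sparse}
Let $\eps,\rho>0$ and $N=2\kappa^{2B}$. If player~2 has a winning strategy, then
he has one all of whose outcomes have at most $N$ events in each cell.
\end{theorem}

\begin{proof}
Take the tree of Lemma~\ref{lem:prune}, and let $v$ be a final node. Give each
position $i$ of its block the vector
$\chi(i)=(\gamma(i))_{\gamma\in\Gamma(v,v)}$. There are at most $Q=\kappa^B$ such
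vectors. We choose a set $K_v$ of positions of the block as follows.

First we keep the first and the last occurrence of each vector. These are at
most $2Q$ positions, and they include both ends of the block. Let $f<f'$ be
consecutive among them, and put $i_0=f$. While $i_s<f'$, let $i'$ be the last
position in $[i_s,f')$ with $\chi(i')=\chi(i_s)$, and keep $i_{s+1}=i'+1$. The
vector $\chi(i_s)$ does not recur in $[i_{s+1},f')$, so we keep at most $Q$
positions in $[f,f')$. Hence $|K_v|\le2Q^2=N$. By construction, $K_v$ satisfies
(A1) and (A2) for $\chi$. It therefore satisfies them for each coloring
$\gamma\in\Gamma(v,v)$.

Player~2 now plays as follows. He remembers a node $x$, which is the root or is
final, and whose time is the current time. The moves and replies at $x$ are thus
those of the actual play. Given a move, he plays a reply that leads to a child
$y$ of $x$. This is the first event of the block of $y^*$. In the following
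rounds he plays the other events of $K_{y^*}$ in order. Each has a letter in
$\Sigma_2$ and a delay below $1$, so it is a reply to any move. The last event
played is the last event of $y^*$, and he replaces $x$ by $y^*$.

Every outcome has the form $w|K$, where $w$ is a branch and $K$ is the union of
the sets $K_v$ along $w$. The coloring that $w$ induces on the block of $v$
belongs to $\Gamma(v,v)$, so $K$ is adequate for $w$. By (T2) and
Lemma~\ref{lem:thin}, the outcome is divergent and violates $\varphi$.
\qed
\end{proof}

\subsection{Reduction to a Finite Turn-Based Game}\label{sub:finite}

For $R\ge1$, an infinite word is \emph{$R$-sparse} if $t_{i+R}-t_i>M$ for all
$i\ge1$. Such words are divergent. Let $G_R$ be the game with the same moves and
replies as before, in which player~1 wins a play iff its word satisfies
$\varphi$ or is not $R$-sparse.

\begin{lemma}\label{lem:finite}
The winner of $G_R$ can be computed, together with a finite-memory winning
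strategy on regions.
\end{lemma}

\begin{proof}
Add to the plant a counter modulo $R$ and clocks $y_0,\dots,y_{R-1}$, where the
$j$-th event resets $y_{j\bmod R}$. The \emph{observation} at position $j$
consists of $e_j$, the number $j\bmod R$, and the region of all clocks just
before the resets.

We first express the winning condition in LTL over observations. For
$1\le r\le R$, let $p_{r,I}$ hold at $j$ if $y_{(j-r)\bmod R}\in I$ in the
observed region. For $j>r$, this says that $t_j-t_{j-r}\in I$. So a word is
$R$-sparse iff its observations satisfy $\Box^*\X^R p_{R,(M,\infty)}$. Define a
translation $\theta\mapsto\theta'$ that fixes atoms, commutes with Boolean
connectives, and maps $\alpha\U_I\beta$ to
\[
\bigvee_{r=1}^{R}\Bigl(\X^r(\beta'\wedge p_{r,I})\wedge
\bigwedge_{0<s<r}\X^s\alpha'\Bigr)\ \vee\
\Bigl(\X^R(\alpha'\U\beta')\wedge\bigwedge_{s=1}^{R}\X^s\alpha'\Bigr),
\]
where the last disjunct is present only if $I$ is unbounded. In an $R$-sparse
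word, a position more than $R$ steps ahead is more than $M$ time units ahead.
Its distance therefore lies in $I$ iff $I$ is unbounded. By induction, $\theta$
and $\theta'$ agree at all positions of such words. The winning condition is
thus $\varphi'\vee\neg\Box^*\X^R p_{R,(M,\infty)}$.

The arena is the game on pairs of regions of~\cite{CHP08}, adapted to our
protocol. A state of player~1 consists of a location, a counter value $m$, and a
region $Z$ in which $y_m=0$. She chooses $\bot$, or a letter $a$ and a region
$Z'$ in the chain of time successors of $Z$ in which $y_m\ge\rho$. Since $\eps$
is an integer, a delay of $\eps$ takes all of $Z'$ into a single region
$Z'+\eps$. Player~2 then chooses one of the following:
\begin{itemize}
\item the letter $a$ and a region of the chain from $Z'$ to $Z'+\eps$, inclusive;
\item a letter of $\Sigma_2$ and a region of the chain after $Z$, which must not
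come after $Z'+\eps$ unless she chose $\bot$.
\end{itemize}
His choice determines the observation and the next state.

Take any valuation in $Z$. The map from delays to regions is monotone and onto
the chain, and only the delay $0$ gives $Z$, because $y_m=0$. So the real moves
map onto the abstract moves. For each real move, the real replies map onto the
abstract replies to its image. A winning strategy of either player in the finite
game therefore lifts to $G_R$. Finite games with LTL objectives are determined,
and finite-memory winning strategies can be computed through deterministic
parity automata~\cite{VW94,Pit07,Tho97}.
\qed
\end{proof}

\para{Complexity of the reduction.}
We use $R=N(M+1)$. With constants written in binary, $M$ and $H$ are exponential
in the size of the input, $B$ is doubly exponential, and $R$ is triply
exponential. The finite arena has size exponential in a polynomial of $R$. The
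LTL formula has polynomially many distinct subformulas in $R$. Hence the finite
game is solved in time doubly exponential in a polynomial of $R$.

\begin{theorem}\label{thm:main}
Given a plant, an MITL formula $\varphi$, and rationals $\eps,\rho>0$, the
realizability problem is decidable in five-fold exponential time.
\end{theorem}

\begin{proof}
Let $R=N(M+1)$. We show that player~1 wins the original game iff she wins $G_R$.
Lemma~\ref{lem:finite} then gives the result.

A winning strategy in the original game satisfies $\varphi$ on all its divergent
outcomes, so it wins $G_R$. Suppose that she has no winning strategy in the
original game. By Theorem~\ref{thm:det}, player~2 has one. By
Theorem~\ref{thm:sparse}, he has one with at most $N$ events per cell. A closed
interval of length $M$ meets $M+1$ cells, so it contains at most $R$ of these
events. All outcomes of this strategy are therefore $R$-sparse and violate
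$\varphi$, and he wins $G_R$.
\qed
\end{proof}

\begin{corollary}
For fixed rationals $\eps,\rho\ge0$, realizability is decidable iff $\eps>0$ and
$\rho>0$. In that case, if the answer is negative, one can compute a
finite-memory winning strategy on regions for player~2. If it is positive, one
can compute for every $R$ a finite-memory strategy on regions for player~1 all
of whose $R$-sparse outcomes satisfy $\varphi$.
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{thm:undec} and~\ref{thm:main}. For
the others we use Lemma~\ref{lem:finite}. A winning strategy of player~2 in
$G_{N(M+1)}$ wins the original game. If player~1 wins the original game, then she
wins every $G_R$.
\qed
\end{proof}

\section{Appendix}

\para{Proof of Lemma~\ref{lem:thin}.}
We refer to the positions of $w|K$ by their numbers in $w$. By (A1), $K$ contains
the first and the last position of every nonempty cell. So $w|K$ is divergent
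and $1\in K$. We show that at each $i\in K$, the edge taken and the truth values
of all subformulas are the same in $w$ and in $w|K$.

\emph{Edges.}
We use induction on $i\in K$. If $i>1$, let $i'$ be the preceding element of $K$.
Either $i'=i-1$, or $i'$ and $i$ share a cell and $e_{i'}=e_{i-1}$ by (A2). So
both runs reach $i$ in the same location.

Consider a clock $x$, and let $r$ be the last position before $i$ at which the
run on $w$ resets it. If there is no such position, or if $r\in K$, then $x$ has
the same value at $i$ in both runs. Suppose that $r\notin K$. The last position
of the color of $r$ in its cell belongs to $K$, comes after $r$, and resets $x$.
It is therefore at least $i$, so $i$ lies in the cell of $r$. The first position
of that color in the cell belongs to $K$, comes before $r$, and also resets $x$.
So in both runs the value of $x$ at $i$ lies in $(0,1)$. Guards have integer
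constants, so they agree in both runs, and the same edge is taken.

\emph{Subformulas.}
We use structural induction. Only the case $\theta=\alpha\U_I\beta$ needs an
argument. Define two more predicates:
\begin{itemize}
\item $\mathit{rest}(i)$ says that $\alpha$ holds at all later positions in the
cell of $i$;
\item $\mathit{far}(i)$ says that there is a position $j$ in a later cell such
that $t_j-t_i\in I$, $\beta$ holds at $j$, and $\alpha$ holds at all positions
before $j$ that lie in cells later than that of $i$.
\end{itemize}
Distances within a cell lie in $(0,1)$. This interval is contained in $I$ if
$\inf I=0$, and is disjoint from $I$ otherwise. So, in either word, $\theta$
holds at $i$ iff
\[
\bigl(\inf I=0\ \text{and}\ \mathit{soon}_\theta(i)\bigr)
\quad\text{or}\quad
\bigl(\mathit{rest}(i)\ \text{and}\ \mathit{far}(i)\bigr).
\]
It remains to show that the three predicates agree in the two words at each
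$i\in K$.

For $\mathit{soon}_\theta$ we work backwards through a cell. At its last position
the predicate is false in both words. Otherwise let $j$ be the element of $K$
after $i$. In $w$ we have
$\mathit{soon}_\theta(i)=\mathit{soon}_\theta(j-1)$ by (A2). The latter holds iff
$\beta$ holds at $j$, or both $\alpha$ and $\mathit{soon}_\theta$ hold at $j$.
The same recurrence gives $\mathit{soon}_\theta(i)$ in $w|K$.

If $\mathit{rest}(i)$ holds in $w$, then it holds in $w|K$. If $\alpha$ fails at
a later position of the cell in $w$, then it fails at the last position of that
color in the cell, which belongs to $K$.

Let $j$ witness $\mathit{far}(i)$ in $w|K$. Suppose that $\alpha$ fails in $w$ at
a position before $j$ in a cell later than that of $i$. Then it fails at the
first position of the same color in that cell, which belongs to $K$ and precedes
$j$. This is impossible, so $j$ is also a witness in $w$.

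Conversely, let $j$ witness $\mathit{far}(i)$ in $w$. Let $j'$ and $j''$ be the
first and last positions of its color in its cell. Both belong to $K$, and both
satisfy $\beta$ and $\mathit{past}_\theta$, because $j$ does. By $(*)$, the
interval $t_i+I$ contains $t_{j'}$ or $t_{j''}$. That position is a witness in
$w$, and hence in $w|K$.
\qed

\para{Proof of Lemma~\ref{lem:horizon}.}
For $0\le h\le d$ put $T_h=k+1+(d-h)M$. The words agree before time
$T_0=k+H+1$. For a subformula $\theta=\alpha\U_I\beta$ of depth $h$, let $m$ be
the first position with $t_m\ge T_{h-1}$. Let the bit $b_\theta$ say whether
$\beta$ holds at some $j\ge m$ with $\alpha$ at all positions in $[m,j)$.

We claim that these bits determine every subformula of depth at most $h$ at all
positions before time $T_h$. For $h=0$ this holds because the plant is
deterministic. Let $\theta=\alpha\U_I\beta$ have depth $h\ge1$, and let $t_i<T_h$.
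Every $j\ge m$ satisfies $t_j-t_i>M$, so $t_j-t_i\in I$ iff $I$ is unbounded.
Hence $\theta$ holds at $i$ iff one of the following holds:
\begin{itemize}
\item it has a witness before position $m$; or
\item $I$ is unbounded, $\alpha$ holds at all positions strictly between $i$ and
$m$, and $b_\theta$ is true.
\end{itemize}
Apart from $b_\theta$, this depends only on the timestamps and on the values of
$\alpha$ and $\beta$ before time $T_{h-1}$. These are determined by the induction
hypothesis. Boolean connectives are immediate, and the claim follows.

Since $T_d=k+1$, the bits determine all truth values in cell $k$. They therefore
also determine $\mathit{past}_\theta$ and $\mathit{soon}_\theta$ there. There are
at most $n$ bits, so there are at most $2^n$ colorings.
\qed

\end{document}
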